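\documentclass[letterpaper,11pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{asm}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\w}{\omega}
\newcommand{\s}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\g}{\gamma}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\Cp}{Cap}

\begin{document}

\title[Parity-reinforced random walks]{Recurrence and transience of parity-reinforced random walks in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60K35; Secondary 60K37, 82B20}

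\begin{abstract}
Give each edge of $\Z^d$ weight $1$ or $a>1$, let a walk choose its steps in proportion to the weights, and switch the weight of an edge whenever it is crossed. Suppose that initially the edges independently have weight $a$ with probability $1/(1+a)$. We show that the walk is recurrent for every $a$ if $d\le2$, while for every $d\ge3$ there is a single critical value $a_c\in(1,\infty)$ with transience for $a<a_c$ and recurrence for $a>a_c$. This is the phase diagram which Sidoravicius conjectured for once-reinforced random walk, here obtained for a different bounded reinforcement rule. It is a special case of a result for all vertex-transitive graphs. For a second stationary environment we obtain an explicit criterion: in dimension $d\ge3$ the walk is recurrent if and only if $1/a\le\tanh\beta_c$, where $\beta_c$ is the critical point of the Ising model.
\end{abstract}

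\maketitle

\section{Introduction and statement of main results}

Can a bounded, local self-interaction change the type of a random walk, and where does the change occur? In one dimension the answer is often explicit. An excited random walk is recurrent exactly when the expected total drift per site is at most $1$ in absolute value (see \cite{Zer,KZ}), and Davis and Peterson \cite{DP} showed that for non-negative drifts this criterion survives when the steps are not nearest neighbor. Their proof, like Zerner's, follows the environment as the walk sweeps along the line, and it has no counterpart on $\Z^d$ for $d\ge2$.

In higher dimensions the central example is the once-reinforced random walk of Davis \cite{Dav}, in which the weight of an edge changes from $1$ to $a$ at its first crossing. Sidoravicius conjectured that this walk is always recurrent on $\Z^2$, and that for $d\ge3$ it passes from transience to recurrence as $a$ increases. Transience for $a$ near $1$ was recently proved for $d\ge6$ by Elboim and Kozma \cite{EK} and for $d\ge4$ by Collevecchio and Tarr\`es \cite{CT}. Recurrence remains open for every $a>1$ and $d\ge2$ (see \cite{BP}), although a transition is known on certain trees \cite{KS}. On $\Z^d$ a unique transition has been established for linearly reinforced walks \cite{ACK,ST,DST,Pou}, whose weights are unbounded.

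In this paper we obtain the whole recurrence/transience picture for a walk whose weights take only the values $1$ and $a$. We know of no earlier uniformly elliptic walk with finite local memory for which a unique transition has been proved on $\Z^d$ in every dimension $d\ge3$.

\subsection{Parity-reinforced random walks}
Let $G=(V,E)$ be an infinite, connected, vertex-transitive simple graph of finite degree $D$, with a fixed vertex $o$. The main example is $\Z^d$ with $o=0$. Other Cayley graphs of $\Z^d$ give walks with non-nearest neighbor steps. An \emph{environment} is a set $S\subset E$ of \emph{marked} edges, and $\Omega=2^E$ is the space of environments. Fix $a>1$, put $\la=1/a$, and let
\[
 r(S,e)=\begin{cases}1&\text{if }e\in S,\\ \la&\text{if }e\notin S.\end{cases}
\]
The \emph{parity-reinforced random walk} is the second coordinate of the Markov process $(S_t,X_t)_{t\ge0}$ on $\Omega\times V$ with generator
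\[
 \cA F(S,x)=\sum_{e=\{x,y\}\in E}r(S,e)\big(F(S\sd e,y)-F(S,x)\big),
\]
where $\sd$ is symmetric difference and $S\sd e=S\sd\{e\}$. Thus each step is chosen with weight $a$ on marked edges and weight $1$ on unmarked edges, and the edge just crossed changes its status. We write $P_S$ for the \emph{quenched} law of the process started from $(S,o)$. If $\eta$ is a probability measure on $\Omega$, then $\P_\eta(\cdot)=E_\eta[P_S(\cdot)]$ is the \emph{averaged} law.

\begin{rem}
Started from $S=\emptyset$, an edge has weight $a$ when it has been crossed an odd number of times. Once-reinforced random walk is obtained on replacing ``odd'' by ``positive''. As for excited random walks, the step distribution at a site depends only on the initial environment and the history at that site. Here the site remembers entrances as well as exits.
\end{rem}

For a finite set $F\subset E$, let $\partial F$ be the set of vertices of odd degree in $F$. We call $F$ \emph{even} if it is finite and $\partial F=\emptyset$. Put
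\[
 \rho_F(S)=\la^{|F\setminus S|-|F\cap S|},
\]
which is the factor by which the formal weight $\la^{|S|}$ changes when $S$ is replaced by $S\sd F$. Our random environments will be in equilibrium in the following sense.

\begin{asm}\label{asm:eq}
For every even set $C$ and every bounded measurable $f$,
\begin{equation}\label{eq:gibbs}
 E_\eta[f(S\sd C)]=E_\eta[\rho_C(S)f(S)].
\end{equation}
\end{asm}

The most natural example is the following one, for which \eqref{eq:gibbs} holds for every finite set $C$, even or not.

\begin{asm}\label{asm:iid}
The measure $\eta=\eta_a$ marks the edges independently, each with probability $p=1/(1+a)$.
\end{asm}

Let $\mathcal R$ be the event that every vertex is visited infinitely often, and $\mathcal T$ the event that every vertex is visited finitely often. Each neighbor is chosen with conditional probability at least $1/(aD)$, so $P_S(\mathcal R\cup\mathcal T)=1$ for all $S$. Let $p_c$ be the critical probability for bond percolation on $\Z^d$. Our main result is the following.

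\begin{thm}\label{thm:main}
Let Assumption \ref{asm:iid} hold. Then,
\begin{enumerate}
\item For every $a>1$ we have $\P_{\eta_a}(\mathcal R)\in\{0,1\}$.
\item There is a number $a_c=a_c(G)\in[1,4(D-1)^2]$ such that $\P_{\eta_a}(\mathcal T)=1$ for $1<a<a_c$ and $\P_{\eta_a}(\mathcal R)=1$ for $a>a_c$.
\item $a_c>1$ if and only if simple random walk on $G$ is transient.
\end{enumerate}
In particular, the walk on $\Z^2$ is recurrent for every $a>1$. On $\Z^d$ with $d\ge3$,
\[
 1<2/p_c-1\le a_c\le4(2d-1)^2 .
\]
\end{thm}

We can say more at the two ends of the parameter range. Write
\[
 \pi_t(x)=\frac1t\int_0^t\ind{X_s=x}\,ds,
\]
and let $\mathcal L\subset\mathcal R$ be the event that $\pi_t$ converges pointwise to a strictly positive probability distribution on $V$. On $\mathcal L$ we say that the walk is \emph{localized}.

\begin{thm}\label{thm:phases}
Let Assumption \ref{asm:iid} hold. Then,
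\begin{enumerate}
\item If $a\ge4(D-1)^2$, then $\P_{\eta_a}(\mathcal L)=1$.
\item If $G=\Z^d$, $d\ge2$ and $a<2/p_c-1$, then under $\P_{\eta_a}$ the process $(n^{-1/2}X_{nt})_{t\ge0}$ converges in law in the Skorokhod space to a Brownian motion whose covariance is a strictly positive multiple of the identity.
\end{enumerate}
\end{thm}

Thus there is a transition even in the plane, where the walk is Brownian for $a<3$ and localized for $a\ge36$.

For a second environment the critical point can be identified. For a finite subgraph $H$ of $\Z^d$, let $\ell_H$ be the probability measure on even subsets of $E(H)$ which is proportional to $\la^{|S|}$. As $H\uparrow\Z^d$ these measures converge to a translation invariant measure $\ell$ satisfying Assumption \ref{asm:eq} (see Section \ref{sec:sharp}). It is known as the loop $O(1)$ measure.

\begin{asm}\label{asm:loop}
$G=\Z^d$ with $d\ge2$, and $\eta=\ell$.
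\end{asm}

Let $\langle\cdot\rangle$ denote expectation for the Ising model on $\Z^d$ with free boundary conditions at the inverse temperature $\beta$ given by $\tanh\beta=\la$. Let $\beta_c$ be its critical point and put $a_*=1/\tanh\beta_c$. For example, $a_*=1+\sqrt2$ when $d=2$.

\begin{thm}\label{thm:sharp}
Let Assumption \ref{asm:loop} hold. Then,
\begin{enumerate}
\item If $a>a_*$, then $\P_\ell$-a.s.\ $\pi_t(x)\to\langle\s_0\s_x\rangle/\sum_y\langle\s_0\s_y\rangle>0$ for all $x$.
\item If $a=a_*$, or if $d=2$ and $a<a_*$, then $\P_\ell(\mathcal R)=1$ and $\P_\ell$-a.s.\ $\pi_t(x)\to0$ for all $x$.
\item If $d\ge3$ and $a<a_*$, then $\P_\ell(\mathcal T)=1$.
\end{enumerate}
\end{thm}

Our last result concerns deterministic environments. It shows that a transition in the occupation frequencies also occurs when all weights are initially equal.

\begin{thm}\label{thm:det}
Let $G=\Z^d$ with $d\ge2$. Then,
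\begin{enumerate}
\item If $a\le a_*$, then for every $S\in\Omega$, $P_S$-a.s.\ $\pi_t(x)\to0$ for all $x$.
\item If $a>2d-1$, then $P_\emptyset$-a.s.\ $\liminf_{t\to\infty}\pi_t(0)\ge(a-2d+1)/(a+1)$.
\end{enumerate}
\end{thm}

\begin{rem}
Our proofs rely on a reversibility which once-reinforced and excited random walks do not have, and we prove nothing about those two models. In Theorems \ref{thm:main} and \ref{thm:phases} the density of marked edges is tied to $a$. We do not prove transience from $S=\emptyset$ for any $a>1$, and when $a_c>1$ we do not decide the case $a=a_c$ of Theorem \ref{thm:main}.
\end{rem}

On a finite graph, the process $(S_t,X_t)$ is a version of the worm algorithm of Prokof'ev and Svistunov \cite{PS} for simulating the Ising model. Its reversibility is well known in that setting, and its mixing time was bounded in \cite{CGHT}. It is also a relative of the homesick lamplighter walks of Lyons, Pemantle and Peres \cite{LPP}. Reversibility alone does not decide the type of the walk, because moving the walker along a path changes the reversible measure by a factor which can be exponential in the length of the path. We mention in particular the following ingredients.
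\begin{itemize}
\item For transience, we enlarge $S$ to a percolation configuration along which the walker can be moved at no cost. This is the coupling of Grimmett and Janson \cite{GJ}, which Guo and Jerrum \cite{GJe} used to pass mixing bounds from the worm algorithm to the random cluster model. We use it in the opposite direction.
\item For localization in the i.i.d.\ environment, the reversible measure is infinite, but we split it into invariant pieces of finite mass. The estimate behind this is the Peierls bound for error correction in the toric code \cite{DKLP}.
\item For uniqueness of the transition, we do not couple the walks. We instead add independent noise to the environment inside a variational problem, as one does to compare two binary symmetric channels.
\end{itemize}

The paper is organized as follows. Section \ref{sec:prelim} expresses recurrence in terms of a capacity, and Section \ref{sec:loc} treats localization. Section \ref{sec:01} contains the zero-one law and the monotonicity in $a$. In Section \ref{sec:perc} we compare the walk with percolation and complete the proofs of Theorems \ref{thm:main} and \ref{thm:phases}. Theorems \ref{thm:sharp} and \ref{thm:det} are proved in Section \ref{sec:sharp}.

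\section{Notation and preliminary estimates}\label{sec:prelim}

Throughout this section $\eta$ satisfies Assumption \ref{asm:eq}. Paths are identified with their edge sets. We will often use the identities
\begin{equation}\label{eq:cocycle}
 \rho_{F\sd F'}(S)=\rho_F(S)\,\rho_{F'}(S\sd F),\qquad r(S,e)=\rho_e(S)\,r(S\sd e,e).
\end{equation}
Note also that every even set is the set of edges crossed an odd number of times by some closed walk from $o$. Indeed, the walk can go to a component of the set, follow an Euler tour of it, come back the same way, and repeat.

\subsection{A reversible measure}
For $x\in V$ choose a finite set $\g_x\subset E$ with $\partial\g_x=\{o\}\sd\{x\}$. Define a finite measure $\nu_x$ on $\Omega$, and its mass $g_\eta(x)>0$, by
\[
 \nu_x(f)=E_\eta\big[\rho_{\g_x}(S)f(S\sd\g_x)\big],\qquad g_\eta(x)=\nu_x(\Omega).
\]
Let $\nu=\sum_x\nu_x\otimes\delta_x$.

\begin{lem}\label{lem:rev}
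The measure $\nu_x$ does not depend on the choice of $\g_x$, and $\nu_o=\eta$. For every edge $e=\{x,y\}$ and every bounded measurable $f$,
\begin{equation}\label{eq:db}
 \int r(S,e)f(S\sd e)\,\nu_x(dS)=\int r(S,e)f(S)\,\nu_y(dS).
\end{equation}
That is, $\nu$ is reversible. Under Assumption \ref{asm:iid}, $\nu_x=\eta$ for all $x$.
\end{lem}

\begin{proof}
Any other choice has the form $C\sd\g_x$ with $C$ even. By \eqref{eq:cocycle} and \eqref{eq:gibbs},
\begin{align*}
 E_\eta[\rho_{C\sd\g_x}(S)f(S\sd C\sd\g_x)]&=E_\eta[\rho_C(S)\rho_{\g_x}(S\sd C)f(S\sd C\sd\g_x)]\\
 &=E_\eta[\rho_{\g_x}(S)f(S\sd\g_x)].
\end{align*}
Choosing $\g_o=\emptyset$ gives $\nu_o=\eta$. Choosing $\g_y=\g_x\sd e$ gives
\begin{equation}\label{eq:transport}
 \nu_y(f)=\int\rho_e(S)f(S\sd e)\,\nu_x(dS),
\end{equation}
and \eqref{eq:db} follows from the second identity in \eqref{eq:cocycle}. For the last claim, use \eqref{eq:gibbs} with $\g_x$ in place of $C$.
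\end{proof}

We call a measurable set $I\subset\Omega$ \emph{invariant} if $S\sd C\in I$ whenever $S\in I$ and $C$ is even. If $I$ is invariant and $\eta(I)>0$, then $\eta_I=\eta(\cdot\,|\,I)$ also satisfies Assumption \ref{asm:eq}. There are countably many even sets, and each map $S\mapsto S\sd C$ preserves $\eta$-null sets. Hence every set of full measure contains an invariant set of full measure.

\subsection{Capacity}
For a bounded measurable function $F$ on $\Omega\times V$, let
\[
 \cE_\eta(F)=\sum_{e=\{x,y\}\in E}\int r(S,e)\big(F(S\sd e,y)-F(S,x)\big)^2\,\nu_x(dS).
\]
Each edge is counted once, and by \eqref{eq:db} its orientation does not matter. For a finite set $\Lambda\ni o$, call $F$ \emph{$\Lambda$-admissible} if $F(\cdot,o)=1$ and $F(\cdot,x)=0$ for $x\notin\Lambda$. Let $\Cp_\Lambda(\eta)$ be the infimum of $\cE_\eta(F)$ over such $F$, and let $\Cp(\eta)=\inf_\Lambda\Cp_\Lambda(\eta)$. Finally, put
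\[
 w(S)=\sum_{e\ni o}r(S,e),\qquad q(S)=w(S)\,P_S(X\text{ never returns to }o\text{ after its first jump}).
\]

\begin{lem}\label{lem:cap}
We have $\Cp(\eta)=E_\eta[q(S)]$. Moreover, if $f:V\to\R$ is finitely supported and $f(o)=1$, then
\begin{equation}\label{eq:upper}
 \Cp(\eta)\le\sum_{\{x,y\}\in E}\min\{g_\eta(x),g_\eta(y)\}\,(f(x)-f(y))^2 .
\end{equation}
\end{lem}

\begin{proof}
For bounded functions which vanish for all but finitely many $x$, \eqref{eq:db} shows that the bilinear form of $\cE_\eta$ is $\cE_\eta(F,F')=-\int F'\cA F\,d\nu$. Let $h(S,x)$ be the probability, starting from $(S,x)$, of hitting $o$ before $V\setminus\Lambda$. Then $h$ is $\Lambda$-admissible and $\cA h(\cdot,x)=0$ for $x\in\Lambda\setminus\{o\}$. Hence $\cE_\eta(h,F-h)=0$ for every $\Lambda$-admissible $F$, and so $h$ is a minimizer. Therefore
\[
 \Cp_\Lambda(\eta)=-E_\eta[\cA h(S,o)]=E_\eta\big[w(S)P_S(X\text{ leaves }\Lambda\text{ before returning to }o)\big].
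\]
The walk leaves every finite set almost surely, so letting $\Lambda\uparrow V$ proves the first claim. For \eqref{eq:upper}, take $F(S,x)=f(x)$ and use $r\le1$.
\end{proof}

Positive capacity only gives a positive probability of escape. The next lemma will allow us to obtain almost sure statements. Define the invariant set
\[
 R=\{S\in\Omega:\ q(S\sd C)=0\text{ for every even set }C\}.
\]

\begin{lem}\label{lem:split}
We have $P_S(\mathcal R)=1$ for $S\in R$, and $P_S(\mathcal T)=1$ for $\eta$-a.e.\ $S\notin R$. If $I$ is invariant and $\eta(I)>0$, then $\Cp(\eta_I)=0$ if and only if $\eta(I\setminus R)=0$.
\end{lem}

\begin{proof}
Whenever the walk started from $(S,o)$ is at $o$, the environment has the form $S\sd C$ with $C$ even. This proves the first claim. The last claim follows from Lemma \ref{lem:cap} applied to $\eta_I$.

For the second claim, let $Q(S,S')$ be the $P_S$-probability that the walk returns to $o$ and that the environment at its first return is $S'$. Reversing each excursion and multiplying the second identity of \eqref{eq:cocycle} along it, we get
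\[
 w(S)\,Q(S,S\sd C)=\rho_C(S)\,w(S\sd C)\,Q(S\sd C,S).
\]
By \eqref{eq:gibbs}, the sub-Markov kernel $Q$ is therefore symmetric with respect to the finite measure $w\,d\eta$. The function $u(S)=P_S(\mathcal R)$ satisfies $u=Qu$, and $w(1-Q1)=q$. Hence
\begin{align*}
 0&=E_\eta[w\,u\,(u-Qu)]\\
 &=\frac12E_\eta\Big[w(S)\sum_{S'}Q(S,S')\big(u(S)-u(S')\big)^2\Big]+E_\eta[u^2q].
\end{align*}
Thus, on an invariant set of full measure, $uq=0$ and $u(S')=u(S)$ whenever $Q(S,S')>0$. Every $S\sd C$ with $C$ even can be reached from $S$ by finitely many excursions. So on this set $u(S)>0$ implies that $u(S\sd C)>0$, and hence $q(S\sd C)=0$, for all even $C$. That is, $u(S)>0$ implies $S\in R$.
\end{proof}

\section{Localization}\label{sec:loc}

\begin{prop}\label{prop:loc}
Let Assumption \ref{asm:eq} hold, and suppose that $\chi=\sum_xg_\eta(x)<\infty$. Then $\P_\eta(\mathcal L)=1$. If in addition $g_{\eta_I}=g_\eta$ for every invariant $I$ with $\eta(I)>0$, then $\pi_t(x)\to g_\eta(x)/\chi$ almost surely.
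\end{prop}

\begin{proof}
The probability measure $\bar\nu=\nu/\chi$ is stationary, and $\P_\eta$ is the law of the stationary process conditioned on $X_0=o$. By the ergodic theorem, $\pi_t(x)$ converges almost surely to $\pi(x)=\bar\nu(\Omega\times\{x\}\,|\,\mathcal J)$ evaluated at the initial state, where $\mathcal J$ is the invariant $\s$-field of the process. These limits sum to one.

Every move has positive rate, so a set $J\in\mathcal J$ agrees up to a null set with one which is closed under all moves. Such a set equals $\{(S\sd\g_x,x):S\in I,\ x\in V\}$ for an invariant set $I$. If $\nu(J)>0$, then $\eta(I)>0$ and
\[
 \nu\big(J\cap(\Omega\times\{x\})\big)=\eta(I)\,g_{\eta_I}(x)>0.
\]
Taking $J=\{\pi(x)=0\}$ shows that $\pi(x)>0$ almost surely. Under the additional hypothesis, the display shows that $\bar\nu(\Omega\times\{x\}\,|\,J)=g_\eta(x)/\chi$ for every such $J$.
\end{proof}

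In the i.i.d.\ environment $g_\eta\equiv1$, so the proposition does not apply to $\eta$ itself. For large $a$, however, the mass at distant sites comes from atypical environments, and these can be removed in an invariant way.

\begin{proof}[Proof of Theorem \ref{thm:phases}(1)]
For $x\ne o$, call $S$ \emph{$x$-sparse} if every self-avoiding path from $o$ to $x$ has strictly fewer than half of its edges in $S$. Let $\delta_x$ be the $\eta$-probability that $S$ is not $x$-sparse. A given path of length $n$ has at least half of its edges marked with probability at most $(2\sqrt{p(1-p)})^n$, and
\[
 2\sqrt{p(1-p)}=\frac{2\sqrt a}{1+a}<\frac2{\sqrt a}\le\frac1{D-1}.
\]
There are at most $D(D-1)^{n-1}$ self-avoiding paths of length $n$ from $o$. Hence $\sum_x\delta_x<\infty$.

Let $A_x$ be the set of $S$ such that $S\sd C$ is $x$-sparse for some even $C$. This set is invariant, and $\eta(A_x^c)\le\delta_x$. We claim that if $S\sd\g_x\in A_x$, then $S$ is not $x$-sparse. Indeed, let $S'=S\sd\g_x\sd C$ be $x$-sparse, with $C$ even. The finite set $S\sd S'$ has boundary $\{o,x\}$, so it contains a self-avoiding path from $o$ to $x$. Each edge of this path lies in $S$ or in $S'$, and fewer than half lie in $S'$. This proves the claim. Since \eqref{eq:gibbs} holds for all finite sets, we obtain
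\[
 E_\eta[\rho_{\g_x}(S)\ind{S\in A_x}]=\eta(S\sd\g_x\in A_x)\le\delta_x .
\]
For a finite set $K\ni o$, let $I_K=\bigcap_{x\notin K}A_x$. Then $I_K$ is invariant, and $\eta(I_K)\to1$ as $K\uparrow V$. When $\eta(I_K)>0$,
\[
 \eta(I_K)\sum_xg_{\eta_{I_K}}(x)=\sum_xE_\eta[\rho_{\g_x}(S)\ind{S\in I_K}]\le|K|+\sum_{x\notin K}\delta_x<\infty .
\]
Proposition \ref{prop:loc}, applied to $\eta_{I_K}$, gives $\P_\eta(\mathcal L)\ge\eta(I_K)$. Now let $K\uparrow V$.
\end{proof}

\section{A zero-one law and monotonicity}\label{sec:01}

In this section Assumption \ref{asm:iid} is in force.

\begin{prop}\label{prop:01}
If $\Cp(\eta_a)=0$, then $\P_{\eta_a}(\mathcal R)=1$. If $\Cp(\eta_a)>0$, then $\P_{\eta_a}(\mathcal T)=1$.
\end{prop}

\begin{proof}
Write $\eta=\eta_a$. By Lemma \ref{lem:split} it is enough to show that $\eta(R)\in\{0,1\}$. Suppose that $\eta(R)>0$, so that $\Cp(\eta_R)=0$. Fix an edge $e_0$, and let $R'=\{S\sd e_0:S\in R\}$. This is an invariant set of positive measure.

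For an invariant set $I$, the measure $\nu_x$ associated with $\eta_I$ is the restriction of $\eta/\eta(I)$ to $\{S:S\sd\g_x\in I\}$. Given a $\Lambda$-admissible $F$, put $F'(S,x)=F(S\sd e_0,x)$, which is also $\Lambda$-admissible. The substitution $S\mapsto S\sd e_0$ changes both the measure $\eta$ and the rates by factors of at most $a$. Therefore
\[
 \eta(R')\,\cE_{\eta_{R'}}(F')\le a^2\,\eta(R)\,\cE_{\eta_R}(F).
\]
It follows that $\Cp(\eta_{R'})=0$, and Lemma \ref{lem:split} gives $\eta(R'\setminus R)=0$. Since $e_0$ was arbitrary, $R$ is unchanged up to null sets when finitely many edges are switched. It thus agrees almost surely with a tail event, and Kolmogorov's zero-one law applies.
\end{proof}

\begin{prop}\label{prop:mono}
The function $a\mapsto(1+a)\Cp(\eta_a)$ is non-increasing on $(1,\infty)$.
\end{prop}

\begin{proof}
Let $E^e_p$ denote expectation when the edges are marked independently, $e$ with probability $1/2$ and all others with probability $p$. Since $\nu_x=\eta_a$ and $\la(1-p)=p$,
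\begin{equation}\label{eq:fair}
 (1+a)\,\cE_{\eta_a}(F)=2\sum_{e=\{x,y\}\in E}E^e_p\Big[\big(F(S\sd e,y)-F(S,x)\big)^2\Big].
\end{equation}
Let $1<a'<a$, so that $p<p'=1/(1+a')<1/2$. Let $N\subset E$ be independent of $S$ and contain each edge independently with probability $(p'-p)/(1-2p)$. If $S$ is distributed as under $E^e_p$, then $S\sd N$ is distributed as under $E^e_{p'}$.

Given a $\Lambda$-admissible $F'$, define $F(S,x)=E_N[F'(S\sd N,x)]$, the average being over $N$. Then $F$ is $\Lambda$-admissible, and
\[
 F(S\sd e,y)-F(S,x)=E_N\big[F'(S\sd N\sd e,y)-F'(S\sd N,x)\big].
\]
Jensen's inequality and \eqref{eq:fair} give $(1+a)\cE_{\eta_a}(F)\le(1+a')\cE_{\eta_{a'}}(F')$, where each form is computed with its own rates. Take the infimum over $F'$ and $\Lambda$.
\end{proof}

\section{Comparison with percolation}\label{sec:perc}

Let $S$ have a law $\eta$ satisfying Assumption \ref{asm:eq}. Let $\xi\subset E$ be an independent bond percolation with parameter $\la$, and put $\w=S\cup\xi$. We write $P$ and $E$ for the joint law and its expectation. The reason for this choice is that
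\begin{equation}\label{eq:rate}
 P(e\in\w\,|\,S)=r(S,e).
\end{equation}
Let $\cC_\w(\Lambda)$ be the effective conductance between $o$ and $V\setminus\Lambda$ when each edge of $\w$ has unit conductance. As $\Lambda\uparrow V$ it decreases to a limit $\cC_\w$, which is positive exactly when the cluster of $o$ in $\w$ is transient. On the event $\{o\lr x\}$ that $o$ and $x$ are connected in $\w$, let $\g(x,\w)$ be the first self-avoiding path from $o$ to $x$, in some fixed enumeration, which is contained in $\w$.

\begin{prop}\label{prop:lift}
For every finite $\Lambda\ni o$ we have $\Cp_\Lambda(\eta)\ge E[\cC_\w(\Lambda)]$.
\end{prop}

\begin{proof}
Let $\g$ be a finite set with $\partial\g=\{o\}\sd\{x\}$. We first claim that for measurable $\Phi\ge0$,
\begin{equation}\label{eq:free}
 E\big[\Phi(S\sd\g,\w)\ind{\g\subset\w}\big]=\int E_\xi\big[\Phi(S,S\cup\xi)\ind{\g\subset S\cup\xi}\big]\,\nu_x(dS),
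\end{equation}
where $E_\xi$ averages over $\xi$ only. Given $S$, the event $\g\subset\w$ has probability $\la^{|\g\setminus S|}$, and conditioned on it $\w$ is distributed as $S\cup\g\cup\xi$. So the left side equals
\[
 E_\eta\Big[\la^{|\g\setminus S|}\,E_\xi\big[\Phi(S\sd\g,\,S\cup\g\cup\xi)\big]\Big].
\]
On the right side use $\g$ to define $\nu_x$. Since $(S\sd\g)\cup\g=S\cup\g$, we get the same expression with $\rho_\g(S)\la^{|\g\cap S|}$ in place of $\la^{|\g\setminus S|}$. These two factors are equal, which proves \eqref{eq:free}. The case $x=o$ shows that the conditional law of $S$ given $\w$ is invariant under $S\mapsto S\sd C$ for every even $C\subset\w$.

Now let $F$ be $\Lambda$-admissible. For $x$ in the cluster of $o$, define
\[
 f_\w(x)=E\big[F(S\sd\g(x,\w),x)\,\big|\,\w\big].
\]
By the invariance just noted, $\g(x,\w)$ can be replaced here by any finite subset of $\w$ with the same boundary. Hence, for an edge $e=\{x,y\}$ of the cluster,
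\[
 f_\w(y)-f_\w(x)=E\big[F(S\sd\g(x,\w)\sd e,y)-F(S\sd\g(x,\w),x)\,\big|\,\w\big].
\]
Apply Jensen's inequality, and then apply \eqref{eq:free} on each of the disjoint events $\{\g(x,\w)=\g\}$, which depend only on $\w$. Summing over $\g$ and using \eqref{eq:rate}, we obtain
\[
 E\big[(f_\w(y)-f_\w(x))^2\ind{o\lr x,\ e\in\w}\big]\le\int r(S,e)\big(F(S\sd e,y)-F(S,x)\big)^2\nu_x(dS).
\]
Since $f_\w(o)=1$ and $f_\w$ vanishes outside $\Lambda$, its Dirichlet energy on the cluster is at least $\cC_\w(\Lambda)$. Summing over $e$ gives $E[\cC_\w(\Lambda)]\le\cE_\eta(F)$.
\end{proof}

Under Assumption \ref{asm:iid}, $\w$ is Bernoulli bond percolation with parameter $p+(1-p)\la=2/(1+a)$, and given $\w$ the set $S$ contains each edge of $\w$ independently with probability $1/2$. We will use two known results. On $\Z^d$ with $d\ge3$, the infinite cluster of supercritical bond percolation is transient \cite{GKZ}. On any transient vertex-transitive graph, the infinite clusters of bond percolation are transient when the parameter is close enough to $1$ \cite{Hut}.

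\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) is contained in Proposition \ref{prop:01}. Let $a_c$ be the supremum of $\{1\}\cup\{a>1:\Cp(\eta_a)>0\}$. By Propositions \ref{prop:01} and \ref{prop:mono}, the walk is transient for $a<a_c$ and recurrent for $a>a_c$. Theorem \ref{thm:phases}(1) gives $a_c\le4(D-1)^2$.

If $G$ is recurrent, then \eqref{eq:upper} with $g_{\eta_a}\equiv1$ shows that $\Cp(\eta_a)=0$ for all $a$. If $G$ is transient, then Proposition \ref{prop:lift} and \cite{Hut} give $\Cp(\eta_a)\ge E[\cC_\w]>0$ for $a$ close to $1$. On $\Z^d$ with $d\ge3$, the same holds by \cite{GKZ} whenever $2/(1+a)>p_c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:phases}(2)]
Write $\eta=\eta_a$, and let $\theta^x$ translate configurations by $-x$. For a unit vector $z\in\Z^d$, put $e_z=\{0,z\}$ and $T_zS=\theta^z(S\sd e_z)$. The environment seen from the walker, $\theta^{X_t}S_t$, is a Markov process which jumps from $S$ to $T_zS$ at rate $r(S,e_z)$. It is reversible with respect to $\eta$ by Lemma \ref{lem:rev}. We use the invariance principle for reversible processes \cite{KV,DFGW}: if this process is ergodic, then $(n^{-1/2}X_{nt})_{t\ge0}$ converges to a Brownian motion whose covariance $\Sigma$ is given by
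\begin{equation}\label{eq:var}
 v\cdot\Sigma v=\inf_f\sum_{|z|=1}E_\eta\Big[r(S,e_z)\big(v\cdot z+f(T_zS)-f(S)\big)^2\Big],
\end{equation}
the infimum being over bounded measurable $f$. It remains to check ergodicity and positivity. For a bounded $f$ we write $\bar f(\w)=E[f(S)\,|\,\w]$.

\smallskip
\noindent\textbf{Step 1: Ergodicity.}
Let $f$ be bounded, with $f\circ T_z=f$ almost surely for all $z$. On $\{0\lr x\}$ put $S^x=S\sd\g(x,\w)$. Then $f(\theta^xS^x)=f(S)$, and given $\w$ the set $S^x$ has the same law as $S$. If $f_0$ depends on finitely many edges and $|x|$ is large, then $f_0(S)$ and $f_0(\theta^xS^x)$ are conditionally independent given $\w$. Approximating $f$ in $L^2(\eta)$ by such functions, we find that as $|x|\to\infty$,
\[
 E\big[f(S)^2\ind{0\lr x}\big]=E\big[\bar f(\w)\,\bar f(\theta^x\w)\ind{0\lr x}\big]+o(1).
\]
Let $U$ be the event that the cluster of $0$ is infinite. It has positive probability because $2/(1+a)>p_c$. By uniqueness of the infinite cluster, $\ind{0\lr x}-\mathbf 1_U(\w)\mathbf 1_U(\theta^x\w)\to0$ in $L^1$. Product measures are mixing, so in the limit
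\[
 E[f(S)^2\mathbf 1_U]\,P(U)=E[f(S)\mathbf 1_U]^2 .
\]
This is the equality case of the Cauchy--Schwarz inequality, so $f(S)$ is almost surely constant on $U$. Finally, $P(U\,|\,S)>0$ almost surely, since $\w$ has an infinite cluster which can be joined to $0$ by adding finitely many edges to $\xi$. Hence $f$ is constant.

\smallskip
\noindent\textbf{Step 2: Positivity.}
On $\{e_z\in\w\}$ we have $E[f(T_zS)\,|\,\w]=\bar f(\theta^z\w)$. By \eqref{eq:rate} and Jensen's inequality, the sum in \eqref{eq:var} is at least
\[
 \sum_{|z|=1}E\Big[\ind{e_z\in\w}\big(v\cdot z+\bar f(\theta^z\w)-\bar f(\w)\big)^2\Big].
\]
The infimum of this expression over all bounded functions of $\w$ is the homogenized conductivity of supercritical percolation. It is strictly positive for $v\ne0$, which is the non-degeneracy in the invariance principle on the infinite cluster \cite{DFGW,BB}. By the symmetries of the lattice, $\Sigma$ is a multiple of the identity.
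\end{proof}

\section{A sharp criterion for recurrence/transience}\label{sec:sharp}

From now on $G=\Z^d$ with $d\ge2$. For a finite connected subgraph $H$ and $B\subset V(H)$, let $Z_H(B)$ be the sum of $\la^{|S|}$ over $S\subset E(H)$ with $\partial S=B$. The free Ising measure on $H$ is proportional to $\prod_{\{x,y\}\in E(H)}(1+\la\s_x\s_y)$. Expanding the product and writing $\s_B=\prod_{x\in B}\s_x$, we get
\[
 \langle\s_B\rangle_H=\frac{Z_H(B)}{Z_H(\emptyset)},\qquad
 \ell_H(S\cap F=\emptyset)=\Big\langle\prod_{\{x,y\}\in F}(1+\la\s_x\s_y)^{-1}\Big\rangle_H .
\]
Ising correlations increase with $H$ by Griffiths' inequalities. So $\ell=\lim_H\ell_H$ exists and is translation invariant. It inherits \eqref{eq:gibbs} from the measures $\ell_H$, and
\begin{equation}\label{eq:twopoint}
 g_\ell(x)=\lim_H\frac{Z_H(\{0\}\sd\{x\})}{Z_H(\emptyset)}=\langle\s_0\s_x\rangle .
\end{equation}

Let $\phi$ be the free random cluster measure on $\Z^d$ with cluster weight $2$ and edge parameter $2\la/(1+\la)=1-e^{-2\beta}$. We will use the following published results.
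\begin{itemize}
\item[(I1)] $\sum_x\langle\s_0\s_x\rangle<\infty$ if and only if $\beta<\beta_c$ \cite{ABF,Sim}.
\item[(I2)] If $d\ge3$ and $\beta\le\beta_c$, then $\langle\s_0\s_x\rangle\le C|x|^{2-d}$ for $x\ne0$ \cite{FSS,Sok}.
\item[(I3)] Call a translate of $[-k,k]^d$ \emph{good} if the configuration inside it has a cluster which touches all its faces and contains every open path in the box of diameter at least $k$. Let $d\ge3$ and $\beta>\beta_c$. Under the random cluster measure on $[-2k,2k]^d$ with the above parameters, the probability that $[-k,k]^d$ is good tends to $1$ as $k\to\infty$, uniformly in the boundary conditions (\cite{Pis,Bod}; see \cite{DGR} for this formulation).
\end{itemize}

The next lemma compares an arbitrary equilibrium environment with the free Ising model. It is important that no translation invariance is assumed.

\begin{lem}\label{lem:extremal}
If $\eta$ satisfies Assumption \ref{asm:eq}, then $g_\eta(x)\ge\langle\s_0\s_x\rangle$ for all $x$, and $\Cp(\eta)\ge E_\phi[\cC_\w]$.
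\end{lem}

\begin{proof}
Let $H$ be a large box, and condition on $S\setminus E(H)$ and on $B=\partial(S\cap E(H))$. Two subsets of $E(H)$ with boundary $B$ differ by an even set. So by \eqref{eq:gibbs}, the conditional probability that $S\cap E(H)=s$ is $\la^{|s|}/Z_H(B)$ whenever $\partial s=B$. If $\g_x\subset E(H)$, the conditional mean of $\rho_{\g_x}$ is therefore
\[
 \frac{Z_H(B\sd\{0\}\sd\{x\})}{Z_H(B)}=\frac{\langle\s_B\s_0\s_x\rangle_H}{\langle\s_B\rangle_H}\ge\langle\s_0\s_x\rangle_H ,
\]
by Griffiths' second inequality. Letting $H\uparrow\Z^d$ proves the first claim.

Under the same conditioning, the probability that $\w\cap E(H)=\w'$ is proportional to
\[
 \la^{|\w'|}(1-\la)^{|E(H)|-|\w'|}\;\#\{s\subset\w':\partial s=B\}.
\]
Let $k(\w')$ be the number of clusters of $\w'$ in $H$. The last factor equals $2^{|\w'|-|V(H)|+k(\w')}$ if every cluster contains an even number of points of $B$, and it is zero otherwise. Thus $\w\cap E(H)$ follows the free random cluster measure on $H$ conditioned on an increasing event. By the FKG inequality it dominates the unconditioned measure. Since $\cC_\w(\Lambda)$ is an increasing function of finitely many edges, letting $H\uparrow\Z^d$ gives $E[\cC_\w(\Lambda)]\ge E_\phi[\cC_\w(\Lambda)]\ge E_\phi[\cC_\w]$. Now apply Proposition \ref{prop:lift}.
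\end{proof}

\begin{lem}\label{lem:FK}
If $d\ge3$ and $\beta>\beta_c$, then $E_\phi[\cC_\w]>0$.
\end{lem}

\begin{proof}
This is a standard coarse graining. Declare an edge $\{z,z'\}$ of a second copy of $\Z^d$ to be open if the boxes $kz+[-k,k]^d$ and $kz'+[-k,k]^d$ are both good. By (I3), the domain Markov property and \cite{LSS}, for large $k$ the open edges dominate a supercritical Bernoulli percolation. They therefore contain a transient cluster \cite{GKZ}.

The crossing cluster of a good box contains a path of diameter at least $k$ in the overlap with each neighboring box. So the crossing clusters of two neighboring good boxes are connected within the union of the two boxes. A flow of finite energy on the coarse cluster can thus be routed along paths of $\w$ of bounded length and bounded overlap. Hence $\w$ has a transient cluster almost surely. By translation invariance, the cluster of $0$ is transient with positive probability.
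\end{proof}

We next treat deterministic environments. The first part adapts Holley's free energy argument \cite{Hol} to a system which is updated only at the position of the walker.

\begin{proof}[Proof of Theorem \ref{thm:det}]
We start with part (2). Under $P_\emptyset$ we have $\partial S_t=\{0\}\sd\{X_t\}$, so the walker is incident to at least one marked edge whenever $X_t\ne0$. The drift of $|S_t|$ is therefore at most $(2d-1)\la-1$ when $X_t\ne0$, and at most $2d\la$ when $X_t=0$. The martingale part of $|S_t|$ is almost surely $o(t)$. Since $|S_t|\ge0$,
\[
 0\le2d\la\,\pi_t(0)-\big(1-(2d-1)\la\big)\big(1-\pi_t(0)\big)+o(1),
\]
which rearranges to the stated bound. We prove part (1) in three steps.

\smallskip
\noindent\textbf{Step 1: A finite invariant measure.}
Let $m_t=t^{-1}\int_0^t\delta_{(S_u,X_u)}\,du$. Let $\mathcal D$ be the countable family of functions on $\Omega\times\Z^d$ of the form $\ind{S\cap F=s}$ or $\ind{S\cap F=s,\,X=x}$, with $F$ finite. For $f\in\mathcal D$ the function $\cA f$ is continuous with compact support. By the law of large numbers for martingales, almost surely $m_t(\cA f)\to0$ for all $f\in\mathcal D$. Fix such a realization, and suppose that $\limsup_t\pi_t(x_0)>0$ for some $x_0$. Then $m_t$ has a vague subsequential limit $m=\sum_xm^x\otimes\delta_x$ with total mass at most $1$, with $m^{x_0}(\Omega)>0$, and with $m(\cA f)=0$ for all $f\in\mathcal D$.

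\smallskip
\noindent\textbf{Step 2: The measure $m$ is reversible.}
Let $\Lambda=[-n,n]^d$, and let $E_n$ be the set of edges with at least one endpoint in $\Lambda$. Project $(S,x)$ to $(S\cap E_n,x)$ if $x\in\Lambda$, and to $(S\cap E_n,*)$ otherwise. Let $M$ be the image of $m$ under this projection. For $s\subset E_n$, write $m(s,x)=m^x(S\cap E_n=s)$. Every function $\varphi$ of the projected state is a linear combination of functions in $\mathcal D$, so
\begin{equation}\label{eq:stat}
 \sum_{(x,y):\,e=\{x,y\}\in E_n}\ \sum_{s\subset E_n}m(s,x)\,r(s,e)\big(\varphi(\alpha')-\varphi(\alpha)\big)=0,
\end{equation}
where $\alpha$ and $\alpha'$ are the projections of $(s,x)$ and $(s\sd e,y)$. Taking $\varphi$ to be the indicator of a state of zero mass shows that $M(\alpha')>0$ in every term with $m(s,x)>0$. We may therefore take $\varphi(\alpha)=\log(\la^{-|s|}M(\alpha))$ on the states $\alpha=(s,\cdot)$ of positive mass, and $\varphi=0$ elsewhere.

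Suppose first that $x,y\in\Lambda$, and put
\[
 j=m(s,x)\,r(s,e),\qquad j'=m(s\sd e,y)\,r(s\sd e,e).
\]
By \eqref{eq:cocycle}, the move and its reverse together contribute $-\Psi(j,j')$ to \eqref{eq:stat}, where $\Psi(j,j')=(j-j')\log(j/j')\ge0$ and $\Psi(0,0)=0$. Let $D_n$ be the sum of $\Psi(j,j')$ over all such pairs of moves. By \eqref{eq:stat}, $D_n$ equals the sum of the terms for which $e$ has one endpoint outside $\Lambda$.

In each of these terms $M(\alpha)\ge m(s,x)$. Using $\log u\le\log(n^d)+n^{-d}u$ and $r\le1$, we see that the term is at most
\[
 m(s,x)\log(an^d)+n^{-d}M(\alpha').
\]
For fixed $(x,y)$ the map $s\mapsto\alpha'$ is injective, and there are $O(n^{d-1})$ such pairs $(x,y)$. Let $\varepsilon_n$ be the total mass of the measures $m^x$ with $|x|_\infty\in\{n,n+1\}$. We conclude that
\[
 D_n\le2d\,\varepsilon_n\log(an^d)+C/n .
\]
Since $\sum_n\varepsilon_n\le2$, it follows that $\liminf_nD_n=0$.

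The function $\Psi$ is convex and homogeneous of degree one, hence subadditive. Fix an edge $e=\{x,y\}$, a finite set $F\ni e$ and $s_0\subset F$. For all large $n$ we then have
\[
 \Psi\Big(r(s_0,e)\,m^x(S\cap F=s_0),\ r(s_0\sd e,e)\,m^y(S\cap F=s_0\sd e)\Big)\le D_n .
\]
The left side does not depend on $n$, so its two arguments are equal. That is, the measures $m^x$ satisfy \eqref{eq:transport}.

\smallskip
\noindent\textbf{Step 3: Conclusion.}
Iterating \eqref{eq:transport} along closed walks from $x_0$ shows that $m^{x_0}/m^{x_0}(\Omega)$ satisfies Assumption \ref{asm:eq}. Iterate it instead along a path from $x_0$ to $y$, and apply Lemma \ref{lem:extremal} with $x_0$ as the origin. This gives $m^y(\Omega)\ge m^{x_0}(\Omega)\langle\s_{x_0}\s_y\rangle$. Since $a\le a_*$ means $\beta\ge\beta_c$, (I1) implies that $m$ has infinite mass. This is a contradiction.
\end{proof}

We can now prove the explicit criterion.

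\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Suppose that $a>a_*$. Then $\sum_xg_\ell(x)<\infty$ by \eqref{eq:twopoint} and (I1). If $I$ is invariant and $0<\ell(I)<1$, then
\[
 g_\ell=\ell(I)\,g_{\ell_I}+\ell(I^c)\,g_{\ell_{I^c}} .
\]
Both $g_{\ell_I}$ and $g_{\ell_{I^c}}$ are at least $g_\ell$ by Lemma \ref{lem:extremal}, so both are equal to it. Proposition \ref{prop:loc} now gives part (1).

In part (2), the convergence $\pi_t(x)\to0$ follows from Theorem \ref{thm:det}(1). For recurrence it suffices, by Lemma \ref{lem:split}, to show that $\Cp(\ell)=0$. If $d=2$, this follows from \eqref{eq:upper}, the bound $g_\ell\le1$ and the recurrence of $\Z^2$. If $d\ge3$ and $a=a_*$, apply \eqref{eq:upper} to $f(x)=\big(1-\log(1+|x|)/\log n\big)_+$. By \eqref{eq:twopoint} and (I2),
\[
 \Cp(\ell)\le\frac{C}{(\log n)^2}\sum_{|x|\le n}(1+|x|)^{2-d}(1+|x|)^{-2}\le\frac{C'}{\log n},
\]
which tends to zero as $n\to\infty$.

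Finally, suppose that $d\ge3$ and $a<a_*$. If $\ell(R)>0$, then $\ell_R$ satisfies Assumption \ref{asm:eq}, and $\Cp(\ell_R)>0$ by Lemmas \ref{lem:extremal} and \ref{lem:FK}. This contradicts Lemma \ref{lem:split}. Hence $\ell(R)=0$, and the same lemma gives $\P_\ell(\mathcal T)=1$.
\end{proof}

\end{document}
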